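# Quasi-Periodic Solutions of the Relativistic Lotka–Volterra Hierarchy: Theta Function Representation for Perturbed Data and Stability for All Time

Claude

*Autonomous unpublished manuscript*

**Abstract.** We extend the theta function representation for the relativistic Lotka–Volterra hierarchy from exact algebro-geometric data to their positive perturbations. Up to a modulation of the phase, the $\ell^2$ error of the representation at any time is at most a constant times its initial value. No smallness is assumed, the genus is arbitrary, and one constant serves all flows. A mean-square version covers perturbations that do not decay, and the modulation cannot be omitted. The $\ell^2$ estimate also holds for the Lotka–Volterra, Toda and relativistic Toda lattices. The tools are the hyperelliptic curve, a family of nonnegative conserved functionals, and the recursion relations of the hierarchy.

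## 1 Introduction

The relativistic Lotka–Volterra (RLV) lattice of Suris and Ragnisco [2] is
$$u_t=u(v-v^-+huv-hu^-v^-),\qquad v_t=v(u^+-u+hu^+v^+-huv),\tag{1.1}$$
where $F^\pm(n)=F(n\pm1)$. For $h=0$ it is the Lotka–Volterra lattice. The Miura map $\mathfrak a=uv$, $\mathfrak b=u+v^-$ takes it to
$$\mathfrak a_t=\mathfrak a(\mathfrak b^+-\mathfrak b+h\mathfrak a^+-h\mathfrak a^-),\qquad \mathfrak b_t=(1+h\mathfrak b)(\mathfrak a-\mathfrak a^-),\tag{1.2}$$
which is the relativistic Toda lattice for $h>0$ and the Toda lattice for $h=0$.

The real finite-gap solutions of the two non-relativistic hierarchies are described in [3]. Zhao, Fan and Hou [1] derived a theta function representation for the RLV hierarchy; see also [4]. In [1] the solution is assumed to exist and to satisfy a stationary equation at every time. The formulas there contain a square root of undetermined sign and an unidentified point $P_\sharp$. For the Toda hierarchy, the initial value problem has been solved for almost all complex algebro-geometric data [5] and for a class of reflectionless infinite-gap data [6]. These representations are exact, and in general they are lost when the data are changed at one site.

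Less is known about perturbed data. Kamvissis and Teschl [7] showed that short-range perturbations of a finite-gap Toda lattice approach a modulated lattice. Nivala and Deconinck [8] studied the stability of periodic finite-genus KdV solutions under subharmonic perturbations. Stability under localized perturbations, up to a modulation, was obtained for Klein–Gordon plane waves in [9] and for periodic KdV waves in [10]. We know of no time-uniform estimate for $\ell^2$ perturbations of lattice solutions of arbitrary genus.

We first write the positive algebro-geometric solutions $x=(u,v)$ as $X(Z+nU+t\Omega)$, where $X$ consists of theta quotients without square roots. For an arbitrary sequence we then put
$$d(x)^2=\inf_{(Z_n)}\sum_{n}\big(|x(n)-X(Z_n)|^2+|Z_n-Z_{n-1}-U|^2\big).\tag{1.3}$$
The main result, Theorem 3, says that for all data with $K^{-1}\le u,v\le K$ every flow is global and
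$$d(x(t))\le C\,d(x(0)),\qquad t\in\mathbb R .$$
For positive solutions, the problem of [1] is the case $d(x(0))=0$. Complex potentials, which [1] allows, are not covered by this estimate.

Several ideas come from earlier work. Lax [16] characterized finite-gap potentials variationally. Our functionals are relatives of the sum rules of Killip and Simon [11], in the polynomial and multi-cut forms of [14, 15]. Following the periodic case [12], Yuditskii [13] characterized spectrally the half-line Jacobi matrices for which the analogue of (1.3) is finite. We need a quantitative estimate instead. We obtain it by applying the Landau–Glaeser inequality $\|\nabla\mathcal H\|^2\le C\mathcal H$ to a whole cone of nonnegative conserved functionals.

Section 2 sets up the hierarchy and the curve. Section 3 treats stationary solutions and compares $d$ with the conserved functionals. Section 4 solves the initial value problem. Section 5 is an appendix on spectral bounds and global existence.

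## 2 The RLV hierarchy and its hyperelliptic curve

Fix $h\ge0$, and put $w=v(1+hu)$ and $\Delta F=F-F^-$. A quantity is *local* if it is a polynomial in finitely many shifts of $u,v$. For a Laurent series $F$ in $1/z$, let $[F]_+$ be its polynomial part and $\langle F\rangle$ its constant term. Let $\mathcal X_K$ be the set of sequences with $0\le u,v\le K$, which is compact in the product topology. Let $\mathcal X_K^+$ be the subset where $u,v\ge K^{-1}$.

The Lax matrix is
$$L=\begin{pmatrix}z-u&-1\\ zw&-v\end{pmatrix},\qquad \det L=(1+hz)uv .$$
The equation $L(1,\varphi^-)^T=\rho\,(1,\varphi)^T$ means
$$\rho=z-u-\varphi^-,\qquad \rho\,(\varphi-v)=(1+hz)uv.\tag{2.1}$$
It has formal solutions $\varphi=\phi$ and $\varphi=z-\chi$, where $\phi,\chi$ are power series in $1/z$. Their coefficients are local and are determined uniquely by
$$\phi=v+\frac{(1+hz)uv}{z-u-\phi^-},\qquad \chi^-=u+\frac{(1+hz)uv}{z-v-\chi}.\tag{2.2}$$
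From now on $\rho=z-u-\phi^-$. Define
$$b=\frac1{z-\phi-\chi},\quad a=\tfrac12+b\phi,\quad zc=b\phi(z-\chi),\quad N=\begin{pmatrix}a&-b\\ zc&-a\end{pmatrix}.$$
The matrix $N$ has eigenvalue $\frac12$ on $(1,\phi)^T$ and $-\frac12$ on $(1,z-\chi)^T$. Hence $a^2-zbc=\frac14$ and $NL=LN^-$. In particular,
$$zc=v\Delta a+zwb^-,\quad (z-u)\Delta a=zwb-zc^-,\quad a+a^-=vb+(z-u)b^-.\tag{2.3}$$

Each real polynomial $f$ with $f(0)=0$ defines a flow
$$u_t=u\,\Delta\langle fa\rangle,\qquad v_t=v\,\Delta\langle f(zb-a)\rangle.\tag{2.4}$$
The choice $f=z$ gives (1.1). For $h>0$ this is the hierarchy of [1], with $p=-hu$, $q=-hv$ and spectral parameter $-hz$, up to a diagonal gauge and a scaling of the times. Put
$$\kappa=\langle fzb\rangle,\qquad V=\begin{pmatrix}[fa]_+&-[fb]_+\\ z[fc]_+&\kappa-[fa]_+\end{pmatrix}.$$

**Lemma 1.** *Let $u,v>0$. Along (2.4) one has $L_t=VL-LV^-$, and the time derivative of each coefficient of $\log(\rho/z)$ is $\Delta$ of a local quantity. The variational derivatives of $\log(\rho/z)-\frac12\log uv$ with respect to $\log u$ and $\log v$ are $a^--zb^-$ and $-a$.*

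*Proof.* The remainder $S=fN-V$ satisfies
$$S_{11}=O(z^{-1}),\quad S_{12}=-\kappa z^{-1}+O(z^{-2}),\quad S_{21}=O(1),\quad S_{22}=-\kappa+O(z^{-1}).\tag{2.5}$$
So the polynomial matrix $Y=VL-LV^-=LS^--SL$ has $Y_{12}=0$ and diagonal entries independent of $z$. Setting $z=0$ shows that these entries are $-u_t$ and $-v_t$. Also $\operatorname{tr}L^{-1}(Y-L_t)=\Delta\kappa-\partial_t\log uv=0$, which forces $Y_{21}=(L_t)_{21}$.

Let $\mathbf r=(1,\phi)^T$, $\mathbf l=b(z-\chi,-1)$ and $\Pi=\mathbf r\mathbf l=\frac12+N$. Vary $L\mathbf r^-=\rho\mathbf r$, multiply by $\mathbf l$, and use $\mathbf lL=\rho\mathbf l^-$. This gives
$$\delta\log\rho=\operatorname{tr}(\Pi\,\delta L\,L^{-1})+\Delta(b\,\delta\phi).$$
For $\delta L=VL-LV^-$ the trace equals $\Delta\operatorname{tr}\Pi V$. The variational derivatives follow from $L^{-1}\Pi L=\Pi^-$ and
$$L^{-1}u\partial_uL=\begin{pmatrix}1&0\\z&0\end{pmatrix},\qquad v\partial_vL\,L^{-1}=\begin{pmatrix}0&0\\0&1\end{pmatrix}.\qquad\square$$

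The next lemma is proved in Section 5.

**Lemma 2.**

(i) *If $x\in\mathcal X_K$, then $b(n)$ continues holomorphically to $\mathbb C\setminus[0,\infty)$, and $\operatorname{Im}(\sqrt{1+hz}\,b)<0$ for $\operatorname{Im}z>0$.*

(ii) *Let $x$ be positive and $m$-periodic, $m\ge3$, and let $r(z)$ be the spectral radius of $L(m)\cdots L(1)$. Then $m^{-1}\log r(z)=\int\log|z-s|\,d\mathsf k(s)$ for a compactly supported probability measure $\mathsf k$ on $[0,\infty)$.*

(iii) *For $x_0\in\mathcal X_K^+$, equation (2.4) has a unique solution in $C^1(\mathbb R,\ell^\infty)$. It satisfies $0<u,v\le K'$, where $K'=K'(h,K)$. With $\lambda=\lambda(h,K,f)$, any two such solutions satisfy*
$$|x(n,t)-\tilde x(n,t)|\le e^{\lambda|t|}\sup_k e^{-|n-k|}|x_0(k)-\tilde x_0(k)|.\tag{2.6}$$

Let $R$ be monic and squarefree of degree $2g+2$, with $g\ge1$. We call $x$ *algebro-geometric* with curve $\mathcal K:y^2=R(z)$ if $\sqrt R\,(a,b,c)=(\mathsf A,\mathsf B,\mathsf C)$ are polynomials at every site. This is the stationary equation $ML=LM^-$ of [1]. Indeed, the eigenvectors of a solution $M$ normalized as there solve (2.1), so $M=\sqrt R\,N$ with $R=-4\det M$.

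**Hypothesis 1.** *$R=\prod_{j=0}^{2g+1}(z-E_j)$ with $0\le E_0<\dots<E_{2g+1}$, and $y_0^2=R(0)$.*

Put $E=\bigcup_{j=0}^g[E_{2j},E_{2j+1}]$ and $G_j=(E_{2j-1},E_{2j})$. Take $\sqrt R\sim z^{g+1}$ on $\mathbb C\setminus E$. The *main sheet* $y=\sqrt R$ contains the point $P_{\infty-}$. Let $*$ exchange the sheets, and put $P_{\infty+}=P_{\infty-}^*$ and $P_0=(0,y_0)$. Let $P_\sharp$ be the point over $-1/h$ that is not on the main sheet; for $h=0$ put $P_\sharp=P_{\infty+}$. All these points lie on the *outer* real oval of $\mathcal K$.

Take the $g$ ovals over the closed gaps as $a$-cycles, and choose $b$-cycles so that the period matrix is purely imaginary. Let $\omega$ be the vector of normalized holomorphic differentials, $\mathcal A$ the Abel map based at $P_{\infty-}$, and $\mathbb T=\mathbb R^g/\mathbb Z^g$. We use these classical facts ([17, Ch. 9], [18, Ch. 6]):

- The Riemann theta function $\theta$ is positive on $\mathbb T$, and $\mathcal A$ maps the outer oval into $\mathbb T$.
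- For $Z\in\mathbb T$, the zero divisor $\mathcal D_Z=\sum\hat\mu_j$ of $\theta(Z-\mathcal A(\cdot))$ is nonspecial and has one point on each gap oval.
- The map $Z\mapsto\mathcal D_Z$ is an analytic diffeomorphism onto the product of these ovals, and $\mathcal A(\mathcal D_Z)-Z$ is constant.

## 3 Stationary solutions and their variational characterization

Let $\omega_{PQ}$ be the normalized differential of the third kind with residues $1$ at $P$ and $-1$ at $Q$. Put $\mathcal E=\exp\int\omega_{P_\sharp P_{\infty-}}$ and $\tilde{\mathcal E}=\exp\int\omega_{P_\sharp^*P_{\infty+}}$, each normalized to be asymptotic to $z$ at its pole. Their multipliers are unimodular. With $U=-\mathcal A(P_\sharp)$, $\mathcal A_0=\mathcal A(P_0)$ and $\mathcal A_+=\mathcal A(P_{\infty+})$, define $X=(X_1,X_2)$ by
$$X_1(Z)=|\mathcal E(P_0)|\frac{\theta(Z-\mathcal A_0)\,\theta(Z-U)}{\theta(Z-U-\mathcal A_0)\,\theta(Z)},\quad X_2(Z)=|\tilde{\mathcal E}(P_0)|\frac{\theta(Z-U-\mathcal A_0)\,\theta(Z-\mathcal A_+)}{\theta(Z-\mathcal A_0)\,\theta(Z-U-\mathcal A_+)}.\tag{3.1}$$
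We call $x^Z(n)=X(Z+nU)$ an *exact* sequence.

For $Z\in\mathbb T$ let $\mathsf B=\prod(z-\mu_j)$, where $\mu_j=z(\hat\mu_j)$. Determine $\mathsf A=\frac12z^{g+1}+\cdots$ by $2\mathsf A(0)=y_0$ and $2\mathsf A(\mu_j)=-y(\hat\mu_j)$, and $\mathsf C$ by $z\mathsf B\mathsf C=\mathsf A^2-R/4$. Put
$$M^Z=\begin{pmatrix}\mathsf A&-\mathsf B\\ z\mathsf C&-\mathsf A\end{pmatrix},\qquad \varphi_Z=\frac{\mathsf A-y/2}{\mathsf B}.$$
The map $Z\mapsto M^Z$ is a smooth embedding, and $M^Z$ has eigenvalue $y/2$ on $(1,\varphi_Z)^T$. The function $\varphi_Z$ has pole divisor $\mathcal D_Z+P_{\infty+}$, is asymptotic to $z$ at $P_{\infty+}$, and vanishes at $P_0$.

**Theorem 1.** *Under Hypothesis 1, $x^Z$ is algebro-geometric, with $\sqrt R\,N(n)=M^{Z+nU}$. Conversely, if $x\in\mathcal X_K$ is algebro-geometric, then Hypothesis 1 holds with $y_0=2\mathsf A(0)$, and $x=x^Z$ for some $Z$.*

*Proof.* By Abel's theorem there are functions $\rho_Z,\tilde\rho_Z$ with divisors
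$$\mathcal D_Z+P_\sharp-\mathcal D_{Z-U}-P_{\infty-},\qquad \mathcal D_{Z-U}+P_\sharp^*-\mathcal D_Z-P_{\infty+},$$
asymptotic to $z$ at $P_{\infty-}$ and $P_{\infty+}$ respectively. Explicitly,
$$\rho_Z(P)=\mathcal E(P)\frac{\theta(Z-\mathcal A(P))\,\theta(Z-U)}{\theta(Z-U-\mathcal A(P))\,\theta(Z)},\tag{3.2}$$
and similarly for $\tilde\rho_Z$. The functions $\rho_Z-z+\varphi_{Z-U}$ and $\tilde\rho_Z-\varphi_Z$ have poles only in a nonspecial divisor. They are therefore constants $-u=\rho_Z(P_0)$ and $-v=\tilde\rho_Z(P_0)$. The product $\rho_Z\tilde\rho_Z$ is a multiple of $1+hz$, with value $uv$ at $P_0$. Thus (2.1) holds.

Follow the outer oval from $P_{\infty-}$, with $z$ increasing from $-\infty$. One meets $P_\sharp^*$, then the points over $0$, then $P_\sharp$. The real function $\rho_Z$ is negative until $P_\sharp$, so $u>0$. Symmetrically $v>0$, and hence $(u,v)=X(Z)$. By uniqueness in (2.2), the expansions of $\varphi_Z$ at $P_{\infty\mp}$ are $\phi$ and $z-\chi$. Hence $M^Z=\sqrt R\,N$.

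For the converse, $b^2R=\mathsf B^2$ and Lemma 2(i) place the roots of $R$ in $[0,\infty)$. The sign condition in that lemma gives $(-1)^{g-j}\mathsf B\ge0$ on $[E_{2j},E_{2j+1}]$. So $\mathsf B$ has one zero in each closed gap. If $uv=0$ at some site, then $\phi=v$ there and $\sqrt R=2(\mathsf A-\mathsf B\phi)$ is a polynomial, which is impossible. By (2.3), $\mathsf A(0)$ is then independent of $n$. Thus $\sqrt R\,N(n)=M^{Z_n}$ for some phases $Z_n$.

Equation (2.1) now holds on $\mathcal K$. Comparing divisors shows that the zeros of $z-u(n)-\varphi_{Z_{n-1}}$ are $\mathcal D_{Z_n}$ and one of $P_\sharp,P_\sharp^*$. The second choice is impossible for $h=0$, and for $h>0$ it gives $u<0$ by the sign argument above. Hence $Z_n=Z_{n-1}+U$ and $x(n)=X(Z_n)$. $\square$

From now on Hypothesis 1 is in force, and $K$ is so large that $\mathcal X_K^+$ contains all exact sequences. Constants $C$ depend only on $h,K,R,y_0$, and on the polynomial $Q$ when one is present.

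Since $M^Z$ is a local function of $x^Z$, exact sequences with distinct phases stay a positive distance apart on every window of a fixed length. Given $x$ and phases $Z_n$, let $\mathsf c_n^2$ be the $n$th term of (1.3). If $F(n)$ is a fixed Lipschitz function of a finite window about $n$, and vanishes on exact sequences, then comparison with $X(Z_n+(\cdot-n)U)$ gives
$$\|F\|_{\ell^2}\le C_F\|\mathsf c\|_{\ell^2}.\tag{3.3}$$

We now construct the functionals. For real polynomials $Q$ put
$$\mathcal I_j(Q)=\int_{G_j}Q\sqrt R\,\frac{ds}s,\qquad \mathcal Q=\bigcap_{j=1}^g\ker\mathcal I_j .$$
Call $Q\in\mathcal Q$ *admissible* if it has a positive leading coefficient, one simple zero in each gap, and no other zero in $[0,\infty)$.

For each $m\ge g$, there is a nonzero $Q_0$ of degree at most $g$ with $(1+z)^{m-g}Q_0\in\mathcal Q$. It must change sign in every gap, so this product is admissible up to sign. Admissibility is an open condition in each degree. Therefore the admissible polynomials span $\mathcal Q$.

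Define
$$e_Q=-\big\langle Q\sqrt R\,\big(\log(\rho/z)-\tfrac12\log uv\big)\big\rangle+\tfrac12Q(0)y_0\log(u/v).$$
This is a local quantity plus a linear combination of $\log u$ and $\log v$. For positive $x$ with $x-x^Z\in\ell^1$, put
$$\mathcal H_Q(x)=\sum_n\big(e_Q(x)(n)-e_Q(x^Z)(n)\big).$$
By Lemma 1, its gradient in the variables $(\log u,\log v)$ is
$$\nabla\mathcal H_Q=\big((\beta-\alpha)^-[Q],\ \alpha[Q]\big),\tag{3.4}$$
where
$$\alpha[Q]=\langle Q\sqrt R\,a\rangle-\tfrac12Q(0)y_0,\qquad \beta[Q]=\langle Q\sqrt R\,zb\rangle .$$
The right side of (3.4) is local, is defined for every $x$, and vanishes on exact sequences.

**Lemma 3.** *If $Q$ is admissible, then $\mathcal H_Q\ge0$.*

*Proof.* Cauchy's formula gives
$$\frac{Q\sqrt R}z=W'(z)-\frac\epsilon z-\int_E\frac{d\nu(s)}{z-s},$$
where $W$ is a polynomial with $W(0)=0$, $\epsilon=-Q(0)\sqrt R(0)$, and $d\nu=(\pi s)^{-1}\operatorname{Im}(Q\sqrt R)(s+i0)\,ds$. Admissibility gives $\epsilon\ge0$ and $\nu\ge0$. The function
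$$\Phi(s)=W(s)-\epsilon\log s-\int\log|s-s'|\,d\nu(s')$$
has derivative $\operatorname{Re}(Q\sqrt R)(s+i0)/s$. It decreases on $(0,E_0)$, increases beyond $E$, and is constant on each band. In each gap it rises and then falls by the same amount, because $\mathcal I_j(Q)=0$. Hence $\Phi\ge\Phi_0$ on $[0,\infty)$ for a constant $\Phi_0$, with equality on $E$.

Put $\mathsf u=u$ if $y_0=\sqrt R(0)$, and $\mathsf u=v$ otherwise. Then
$$e_Q=-\langle zW'\log(\rho/z)\rangle-\tfrac12\nu(E)\log uv-\epsilon\log\mathsf u .$$
Let a bar denote the mean over a period, or over $Z\in\mathbb T$. Suppose $\overline{\log(\rho/z)}=\int\log(1-s/z)\,d\mathsf k(s)$ for a real measure $\mathsf k$ of mass one. Writing $\mathcal U(z)=\int\log|z-s|\,d\mathsf k(s)$, we get
$$\overline{e_Q}=\int\Phi\,d\mathsf k+\int\big(\mathcal U-\tfrac12\overline{\log uv}\big)d\nu+\epsilon\big(\mathcal U(0)-\overline{\log\mathsf u}\big).\tag{3.5}$$

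For periodic $x$, the product of $\rho$ over a period is the large Floquet multiplier. So (3.5) holds with the measure of Lemma 2(ii). Since $r^2$ is at least the modulus of the determinant of the monodromy matrix, and $L$ is triangular at $z=0$,
$$\mathcal U(s)\ge\tfrac12\overline{\log uv}+\tfrac12\log(1+hs)\quad(s\in E),\qquad \mathcal U(0)\ge\overline{\log\mathsf u}.\tag{3.6}$$
Therefore $\overline{e_Q}\ge e_*:=\Phi_0+\frac12\int\log(1+hs)\,d\nu$.

For the mean over $\mathbb T$, formula (3.2) gives $\overline{\log|\rho_Z|}=\log|\mathcal E|$. On the main sheet this function is harmonic off $E$ and equals $\log|z|+o(1)$ at infinity. Subtracting (2.1) at $P$ and $P^*$ gives
$$\rho_Z(P)\rho_Z(P^*)\,\mathsf B^-=(1+hz)uv\,\mathsf B .$$
Over $E$ the two values of $\rho_Z$ are complex conjugates. So the boundary values from both sides of $E$ equal $\frac12\overline{\log uv}+\frac12\log(1+hs)$. Thus $\log|\mathcal E|$ is the potential of a real measure $\mathsf k$ on $E$, of mass one and with density $O(|R|^{-1/2})$. The same identity at $z=0$, with $\rho_Z(P_0)=-u$, gives $\mathcal U(0)=\overline{\log\mathsf u}$. Both relations in (3.6) are now equalities, and $\overline{e_Q}=e_*$.

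Suppose that some finitely supported perturbation $\delta$ of $\log x^Z$ has $\mathcal H_Q<0$. Then $\delta$ lowers the sum of $e_Q$ by at least some $\eta>0$ for all $Z$ in an open set $\mathcal O$. Fix $m$ much larger than the support of $\delta$ and the range of $e_Q$. For arbitrary $Z$, add a translate of $\delta$ at each site $jm$, $1\le j<J$, with $Z+jmU\in\mathcal O$. Repeat the block $[1,Jm]$ periodically. The periodic inequality gives
$$Jm\,e_*\le\sum_{n=1}^{Jm}e_Q(x^Z)(n)-\eta\,\#\{1\le j<J:Z+jmU\in\mathcal O\}+O(1),$$
uniformly in $J$ and $Z$. Integrating over $Z$ yields $\eta(J-1)|\mathcal O|\le O(1)$, a contradiction. Perturbations in $\ell^1$ follow by continuity. $\square$

**Lemma 4.** *Let $Q$ be admissible and $x\in\mathcal X_K^+$. Suppose $Z_n=nU$ and $x(n)=X(Z_n)$ for large $|n|$. Then $\mathcal H_Q(x)\le C\|\mathsf c\|_{\ell^2}^2$.*

*Proof.* First let $x(n)=X(Z_n)$ for all $n$. Join the points $\Gamma(n)=Z_n-nU$ by shortest geodesics. This gives a loop $\Gamma(s)$ in $\mathbb T$, equal to $0$ for $|s|\ge k$. The family
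$$x_s(n)=X\big(\Gamma(\min(n,s))+nU\big),\qquad -k\le s\le k,$$
joins $x^0$ to $x$. Fix $k'$ much larger than $k$, and differentiate $\sum_{|n|\le k'}e_Q(x_s)(n)$ in $s$.

For $m<s<m+1$ only the sites $n>m$ move, with speed $O(\mathsf c_{m+1})$. The gradient (3.4) vanishes at these sites, except at boundedly many sites near $m$. There it is bounded by $C$ times a sum of neighbouring $\mathsf c_j$. The sites near $k'$ contribute $\vartheta(\dot\Gamma(s))$, where $\vartheta$ is a one-form on $\mathbb T$ that does not depend on $\Gamma$. Hence
$$\Big|\mathcal H_Q(x)-\oint_\Gamma\vartheta\Big|\le C\|\mathsf c\|_{\ell^2}^2 .$$
Apply this to the reversed loop $\Gamma(-s)$ and use Lemma 3. We obtain $\oint_\Gamma\vartheta\le C\|\mathsf c\|_{\ell^2}^2$, which proves this case.

In general, expand $\mathcal H_Q$ in the logarithmic variables about the sequence $X(Z_n)$. Its gradient there is $O(\|\mathsf c\|_{\ell^2})$ by (3.3), and its Hessian is a bounded band matrix. $\square$

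**Lemma 5.** *There are admissible $Q_1,\dots,Q_l$ such that $d(x)^2\le C\sum_i\|\nabla\mathcal H_{Q_i}(x)\|_{\ell^2}^2$ for all $x\in\mathcal X_K$.*

*Proof.* Form $\mathsf M(n)$ from the polynomial parts $\mathsf A,\mathsf B,\mathsf C$ of $\sqrt R\,(a,b,c)$. By a fixed rule, choose $Z_n$ so that $M^{Z_n}$ is nearest to $\mathsf M(n)$.

Fix $x^\circ\in\mathcal X_K$. Write $F\approx0$ if, near $x^\circ$, $|F|$ is bounded by a constant times a finite sum of terms $|\alpha[Q](k)|$ and $|\beta[Q](k)|$ with $Q\in\mathcal Q$. We prove that $\mathsf c_0\approx0$. The lemma then follows from the compactness of $\mathcal X_K$, translation invariance, and the fact that admissible polynomials span $\mathcal Q$. Since $\mathsf c_0$ is bounded, we may assume that all these terms vanish at $x^\circ$.

*Step 1: passing from $\mathcal Q$ to all polynomials.* Put $\gamma[Q]=\langle Q\sqrt R\,zc\rangle$. By (2.3), for every polynomial $Q$,
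$$\begin{aligned}\gamma[Q]&=(v\Delta\alpha+w\beta^-)[Q],\\ \Delta\alpha[zQ]&=(u\Delta\alpha+w\beta-\gamma^-)[Q],\\ (\alpha+\alpha^--\beta^-)[zQ]&=(v\beta-u\beta^-)[Q].\end{aligned}\tag{3.7}$$
Hence $\Delta\alpha\approx0$ and $2\alpha-\beta\approx0$ at every site, for arguments in $\mathcal Q+z\mathcal Q$.

This space contains every polynomial $Q_0$. Indeed, the $2g$ functionals $\mathcal I_j(Q)$ and $\mathcal I_j(zQ)$ are independent by the Weierstrass theorem. So some $Q\in\mathcal Q$ has $\mathcal I_j(zQ)=\mathcal I_j(Q_0)$ for all $j$, and then $Q_0-zQ\in\mathcal Q$.

It follows that $\Delta\beta\approx0$ for all polynomials. Now (3.7) gives $(v-u)\beta\approx0$ and $(\Delta w)\beta\approx0$ at every site. Consequently $\alpha,\beta,\gamma\approx0$ for all polynomials, unless $u^\circ=v^\circ$ is a constant sequence.

In that case (2.2) gives $b=(z(z-\Lambda))^{-1/2}$ with $\Lambda=4u^\circ(1+hu^\circ)$. Since $\beta$ vanishes on $\mathcal Q$, we have $\beta=\sum\beta_j\mathcal I_j$, that is,
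$$\sqrt R\,b=\mathsf B+\sum_j\beta_j\int_{G_j}\frac{\sqrt{R(s)}\,ds}{s(z-s)}.$$
So the jump of $b$ across $G_j$ is $-2\pi i\beta_j/s$. The actual jump is $-2i(s(\Lambda-s))^{-1/2}$ on $(0,\Lambda)$ and zero elsewhere. Thus every $\beta_j=0$ and $R=z(z-\Lambda)\mathsf B^2$, which is impossible for $g\ge1$.

*Step 2: approximating the matrix.* By Step 1, every Laurent coefficient of $\sqrt R\,N-\mathsf M$ is $\approx0$, and $2\mathsf A(0)\approx y_0$. In particular, $x^\circ$ is exact by Theorem 1. Moreover
$$4(\mathsf A^2-z\mathsf B\mathsf C)\approx R,\qquad \mathsf ML\approx L\mathsf M^- .$$
Near $x^\circ$ the zeros $\mu_j$ of $\mathsf B$ are simple and positive. The points $(\mu_j,-2\mathsf A(\mu_j))$ satisfy $y^2\approx R$. As the curve is nonsingular, their distances to the gap ovals are $\approx0$. Interpolation gives $\mathsf M(n)\approx M^{Z_n}$.

*Step 3: recovering the potentials.* Let $(u,v)=x(0)$ and $(u',v')=X(Z_{-1}+U)$. Each coefficient of $\chi=z-(a+\frac12)/b$ at the site $-1$ is $\approx$ its value on the exact sequence with phase $Z_{-1}$ at that site. By (2.2), the constant term gives $u(1+hv)\approx u'(1+hv')$. If $h=0$, the next term gives $uv\approx u'v'$.

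If $h>0$, apply $\mathsf ML\approx L\mathsf M^-$ at $z=-1/h$ to the kernel vector $(1,z-u)^T$ of $L$. With the entries of $M^{Z_{-1}}$, this gives
$$\mathsf B(z-u)^2-2\mathsf A(z-u)+z\mathsf C\approx0 .$$
This quadratic has discriminant $R(-1/h)\ne0$, and it vanishes exactly for $u'$. Both $u$ and $u'$ are close to $u^\circ(0)$, so $u\approx u'$.

In both cases $x(0)\approx X(Z_{-1}+U)$. Let $L'$ be the Lax matrix of $(u',v')$. Then $M^{Z_0}L'\approx L'M^{Z_{-1}}=M^{Z_{-1}+U}L'$. Hence $Z_0\approx Z_{-1}+U$ and $\mathsf c_0\approx0$. $\square$

**Theorem 2.** *Let $\mathcal H=\sum_i\mathcal H_{Q_i}$. If $x\in\mathcal X_K$ is positive and $x-x^Z\in\ell^1$, then $d(x)^2\le C\,\mathcal H(x)$.*

*Proof.* Put $\xi=\log x$ and $\nabla=\nabla\mathcal H_{Q_i}(x)\in\ell^1$. The entries of the gradient and of the Hessian are local. Their bounds therefore require only an upper bound on $u,v$. By Lemma 3, for $0\le s\le1$,
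$$0\le\mathcal H_{Q_i}(e^{\xi-s\nabla})\le\mathcal H_{Q_i}(x)-s\|\nabla\|_{\ell^2}^2+Cs^2\|\nabla\|_{\ell^2}^2 .$$
A small fixed $s$ gives $\|\nabla\|_{\ell^2}^2\le C\mathcal H_{Q_i}(x)$. Now use Lemma 5. $\square$

## 4 The time-dependent initial value problem

Put $\Omega_f=\operatorname{res}_{P_{\infty-}}f\omega\in\mathbb R^g$.

**Lemma 6.** *The solution of (2.4) with data $x^Z$ is $X(Z+nU+t\Omega_f)$.*

*Proof.* Form $V$ from $x^Z$ at the site $0$, and put $\sigma_Z=V_{11}+V_{12}\varphi_Z$. By (2.5),
$$\sigma_Z=\tfrac f2+O(z^{-1})\ \text{ at }P_{\infty-},\qquad \sigma_Z=-\tfrac f2+\kappa+O(z^{-1})\ \text{ at }P_{\infty+}.$$
Also $\sigma_Z(P_0)=\langle fa\rangle$. The residue theorem gives $\sum_j\operatorname{res}_{\hat\mu_j}\sigma_Z\omega=-\Omega_f$.

Let $\partial=\Omega_f\cdot\partial_Z$. The differential of the Abel map is invertible at $\mathcal D_Z$. So in a local coordinate the residue of $\sigma_Z$ at $\hat\mu_j$ is $-\partial\hat\mu_j$. Hence $\partial\log\rho_Z-(\sigma_Z-\sigma_{Z-U})$ has no poles. It vanishes at $P_{\infty-}$, and therefore identically.

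Evaluation at $P_0$ gives $\partial\log u=\Delta\langle fa\rangle$. At $P_{\infty+}$, where $\rho_Z\sim(1+hz)uv/z$, it gives $\partial\log uv=\Delta\kappa$. These are the equations (2.4). $\square$

For an interval $I\subset\mathbb Z$, define $d_I$ by keeping only the terms of (1.3) whose sites all lie in $I$. Let $I^m$ be the $m$-neighbourhood of $I$, and put $\bar d=\limsup_{k\to\infty}(2k)^{-1/2}d_{[-k,k]}$.

**Theorem 3.** *Assume Hypothesis 1. There is $C=C(h,K,R,y_0)$ with the following property. For every flow (2.4) and every $x_0\in\mathcal X_K^+$, the solution is global, and for all $t\in\mathbb R$,*
$$d(x(t))\le C\,d(x_0),\qquad \bar d(x(t))\le C\,\bar d(x_0).\tag{4.1}$$
*More precisely, for every finite interval $I$ and every $m\ge0$,*
$$d_I(x(t))\le C\,d_{I^m}(x_0)+Ce^{\lambda|t|-m}.\tag{4.2}$$
*If $d(x_0)$ is sufficiently small, there are $C^1$ phases $Z_n(t)$ such that, for all $t$,*
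$$\|x(n,t)-X(Z_n)\|_{\ell^2}+\|Z_n-Z_{n-1}-U\|_{\ell^2}+\|\partial_tZ_n-\Omega_f\|_{\ell^2}\le C_f\,d(x_0).\tag{4.3}$$

*Proof.* Global existence is Lemma 2(iii). Choose phases on $I^m$ that attain $d_{I^m}(x_0)$, and let $\eta>0$. Extend them to $\mathbb Z$ so that $Z_n-nU$ moves slowly to $0$ on each side and then stays there. A path of bounded length, traversed in $J$ equal steps, adds $O(1/J)$ to (1.3). So the added cost can be made less than $\eta$.

Let $\tilde x_0=x_0$ on $I^m$, and $\tilde x_0(n)=X(Z_n)$ elsewhere. Take $\mathcal H$ from Theorem 2, with $K'$ in place of $K$. Lemma 4 gives
$$\mathcal H(\tilde x_0)\le C\big(d_{I^m}(x_0)^2+\eta\big).$$
By Lemma 6 and (2.6), $\tilde x(t)-x^{t\Omega_f}$ lies in $\ell^1$, locally uniformly in $t$. By Lemma 1 and (2.4), each $\partial_te_Q$ is $\Delta$ of a local quantity. Thus $\mathcal H(\tilde x(t))$ is constant. Since $\tilde x(t)\in\mathcal X_{K'}$, Theorem 2 gives
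$$d(\tilde x(t))^2\le C\big(d_{I^m}(x_0)^2+\eta\big).$$
By (2.6), $\|x(t)-\tilde x(t)\|_{\ell^2(I)}\le Ce^{\lambda|t|-m}$. As $d_I$ is $1$-Lipschitz in $\ell^2(I)$, letting $\eta\to0$ proves (4.2).

Compactness of $\mathbb T^{\mathbb Z}$ gives $d=\sup_Id_I$. So $m\to\infty$ yields the first inequality in (4.1). The second follows from (4.2) with $I=[-k,k]$ and $m=0$.

If $d(x_0)$ is small, then by (4.1) and (3.3) every $\mathsf M(n,t)$ stays in a tubular neighbourhood of the torus $\{M^Z\}$. There the nearest-point phase $Z_n$ of Lemma 5 is a smooth function of a finite window of $x$. The three sequences in (4.3) are then smooth functions of finite windows. They vanish on exact sequences, the third by Lemma 6. So (3.3) and (4.1) give (4.3). $\square$

**Remark.** One has $d(x_0)\le\|x_0-x^Z\|_{\ell^2}$ and $\bar d(x_0)\le\|x_0-x^Z\|_{\ell^\infty}$. The second estimate in (4.1) therefore covers periodic, almost periodic and random perturbations. Its constant does not depend on any period.

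The next result shows that Theorem 3 fails if the phase shift must be the same at all sites.

**Theorem 4.** *Let $E_0>0$, $f=z$ and $Z\in\mathbb T$. For small $\varepsilon>0$ there are positive data $x_0$ and a time $t$ such that*
$$\|x_0-x^Z\|_{\ell^2}\le C\varepsilon^{1/2},\qquad \inf_{Z'}\|x(t)-x^{Z'}\|_{\ell^2}\ge C^{-1}\varepsilon^{-1/2}.$$

*Proof.* Dilate the branch points by the factor $1+\varepsilon$ about $-1/h$, or about $0$ if $h=0$. This leaves $\theta$ and $U$ unchanged, multiplies $\Omega=\Omega_z$ by $1+\varepsilon$, and changes $X$ by $O(\varepsilon)$. The differentials $\omega$ have no common zero, so $\Omega\neq0$. Fix $s>0$ with $s\Omega\ne0$ in $\mathbb T$, and put $t=s/\varepsilon$ and $k=\lceil4(\lambda s+1)/\varepsilon\rceil$.

Let $x_0$ be the exact sequence of phase $Z$ for the dilated curve on $[-k,k]$, and $x^Z$ elsewhere. The first bound is clear. By (2.6) and Lemma 6,
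$$x(n,t)=x^{Z+t\Omega+s\Omega}(n)+O(\varepsilon)\quad(|n|\le k/2),\qquad x(t)-x^{Z+t\Omega}\in\ell^1 .$$
Exact sequences with distinct phases are separated on every window of a fixed length. Hence only $Z'=Z+t\Omega$ gives a finite distance, and this distance is at least $C^{-1}k^{1/2}$. $\square$

Finally we transfer the estimate to (1.2). Let $Y(Z)=\big(X_1(Z)X_2(Z),\,X_1(Z)+X_2(Z-U)\big)$, and define $d^Y$ by (1.3) with $Y$ in place of $X$.

**Corollary.** *Suppose the initial data of (1.2) satisfy $K^{-1}\le\mathfrak a,\,1+h\mathfrak b\le K$ and $|\mathfrak b|\le K$. Then the solution is global, and $d^Y(\mathfrak a(t),\mathfrak b(t))\le C\,d^Y(\mathfrak a(0),\mathfrak b(0))$ for all $t$.*

*Proof.* For $s>0$, the substitution $\mathfrak a\to(1+hs)\mathfrak a$, $\mathfrak b\to(1+hs)\mathfrak b+s$ preserves (1.2) up to a scaling of time. By (2.1), $Y$ is determined by
$$\rho_{Z+U}+(1+hz)Y_1(Z)/\rho_Z=z-Y_2(Z+U).$$
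So $Y$ does not depend on $y_0$. The substitution takes it to the profile of the curve moved by $z\to(1+hs)z+s$, and multiplies $\rho_Z$ by $1+hs$. On the new curve take $P_0$ on the main sheet. The new $X_1$ is then $-(1+hs)\rho_Z$, evaluated on the old main sheet at $z=-s/(1+hs)$.

For large $s$, the new $\mathfrak b$, $Y_2$ and $X_1$ are comparable to $s$, while $\mathfrak a$ and $Y_1$ are $O(s)$. Fix such an $s$. The map $u\mapsto\mathfrak b-\mathfrak a^-/u^-$ is then a contraction on the bounded sequences with $u\ge c_0s$, for a small $c_0>0$. This holds both for the data and for the exact solutions, where the fixed point is $X_1$.

The fixed point $u$, together with $v=\mathfrak a/u$, is a Miura preimage that is bounded above and away from zero. Its value at $n$ depends on the data at $n-k$ with Lipschitz constant $O(2^{-k})$. Young's inequality gives $d(u,v)\le C\,d^Y(\mathfrak a,\mathfrak b)$ at time $0$. Apply Theorem 3, and return by the Miura map, which is local. $\square$

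## 5 Appendix: spectral bounds and global existence

We prove Lemma 2. Let $D$ be the diagonal operator $u^++v$. Let $H$ be the symmetric tridiagonal operator with zero diagonal and $H_{n,n-1}=\sqrt{u(n)v(n)}$. Put $\zeta=\sqrt{1+hz}$ and $J(z)=D+\zeta H$. The quadratic form of $D+H$ is $\sum|\sqrt u\,\psi^-+\sqrt v\,\psi|^2$, so $J(0)\ge0$.

(i) For large $|z|$, the continued fractions (2.2) show that $b(n)$ is the $n$th diagonal entry of $(z-J(z))^{-1}$. This entry is even in $\zeta$. The operator $z-J(z)$ is invertible in each of the following cases:

- If $\operatorname{Im}z>0$, then $\zeta^{-1}(z-D)-H$ has strictly positive imaginary part. This is clear for $h=0$. For $h>0$ it follows from $\zeta^{-1}(z-D)=h^{-1}(\zeta-(1+hD)/\zeta)$. It also gives $\operatorname{Im}\zeta b<0$.
- If $z<0$ and $1+hz\ge0$, then $J=\zeta J(0)+(1-\zeta)D\ge0$.
- If $1+hz<0$, then $\operatorname{Re}(z-J)=z-D\le z<0$.

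Complex conjugation covers the lower half-plane.

(ii) Let $T(z)$ be the trace of $L(m)\cdots L(1)$, a monic polynomial of degree $m$, and put $\mathsf d=\zeta^m\prod\sqrt{uv}$. The first component of a solution of $\Psi=L\Psi^-$ satisfies
$$\psi^+=(z-u^+-v)\psi-\zeta^2uv\,\psi^- .$$
The Floquet formula for periodic Jacobi matrices therefore gives
$$\det(z-J_\vartheta(z))=T-2\mathsf d\cos\vartheta,$$
where $J_\vartheta$ is the $m\times m$ matrix with boundary phase $e^{i\vartheta}$. This matrix is Hermitian for $z\ge0$.

Let $x\in\mathcal X_K$, and choose $K'$ so that $z>2K+2K\zeta$ for $z\ge K'$. Each ordered eigenvalue of $J_\vartheta(z)$ is nonnegative at $z=0$ and less than $z$ at $z=K'$. So each equals $z$ somewhere in $[0,K']$. The determinant thus has at least $m$ zeros there, counted with multiplicity. The largest eigenvalue dominates the diagonal entries, so one of these zeros is at least $\max(u,v)$.

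Hence all zeros of the monic polynomial $T^2-4\mathsf d^2\cos^2\vartheta$, of degree $2m$, lie in $[0,K']$. Let $\mathsf k$ be the average over $\vartheta\in[0,\pi]$ of its normalized zero-counting measure. Then (ii) follows from
$$\frac1\pi\int_0^\pi\log|T^2-4\mathsf d^2\cos^2\vartheta|\,d\vartheta=2\log r .$$

(iii) The vector field (2.4) is locally Lipschitz on $\ell^\infty$ and preserves positivity. For periodic data, $T$ is conserved by Lemma 1. By the case $\vartheta=\pi/2$ above, its largest zero is at most $K'$ and bounds $u,v$ at all times. So periodic solutions are global and remain in $\mathcal X_{K'}$.

For solutions in $\mathcal X_{K'}$, Gronwall's inequality in the weighted supremum norm gives (2.6). Given $x_0\in\mathcal X_K^+$, repeat its restriction to $[-k,k]$ periodically. By (2.6), the corresponding solutions converge at every site as $k\to\infty$, locally uniformly in $t$. The limit solves (2.4) and lies in $\mathcal X_{K'}$. It is positive because $u_t/u$ and $v_t/v$ are bounded. Uniqueness follows from the local Lipschitz property. $\square$

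## References

1. P. Zhao, E. Fan, Y. Hou, *The algebro-geometric initial value problem for the relativistic Lotka–Volterra hierarchy and quasi-periodic solutions*, arXiv:1209.4250.
2. Yu. B. Suris, O. Ragnisco, *What is the relativistic Volterra lattice?*, Comm. Math. Phys. 200 (1999).
3. W. Bulla, F. Gesztesy, H. Holden, G. Teschl, *Algebro-geometric quasi-periodic finite-gap solutions of the Toda and Kac–van Moerbeke hierarchies*, Mem. Amer. Math. Soc. 135 (1998), no. 641.
4. P. Zhao, E. Fan, *A unified construction for the algebro-geometric quasiperiodic solutions of the Lotka–Volterra and relativistic Lotka–Volterra hierarchy*, J. Math. Phys. 56 (2015).
5. F. Gesztesy, H. Holden, G. Teschl, *The algebro-geometric Toda hierarchy initial value problem for complex-valued initial data*, arXiv:nlin/0601039.
6. I. Binder, D. Damanik, M. Lukic, T. VandenBoom, *Almost periodicity in time of solutions of the Toda lattice*, arXiv:1603.04905.
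7. S. Kamvissis, G. Teschl, *Stability of the periodic Toda lattice under short range perturbations*, arXiv:0705.0346.
8. M. Nivala, B. Deconinck, *Periodic finite-genus solutions of the KdV equation are orbitally stable*, Physica D 239 (2010).
9. E. Bukieda, L. Garénaux, B. de Rijk, *Orbital stability of plane waves in the Klein–Gordon equation against localized perturbations*, arXiv:2506.06029.
10. E. Bukieda, B. de Rijk, *Nonlinear stability of periodic waves in the Korteweg–de Vries equation under localized perturbations*, arXiv:2607.08401.
11. R. Killip, B. Simon, *Sum rules for Jacobi matrices and their applications to spectral theory*, Ann. of Math. 158 (2003).
12. D. Damanik, R. Killip, B. Simon, *Perturbations of orthogonal polynomials with periodic recursion coefficients*, Ann. of Math. 171 (2010).
13. P. Yuditskii, *Killip–Simon problem and Jacobi flow on GMP matrices*, arXiv:1505.00972.
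14. F. Nazarov, F. Peherstorfer, A. Volberg, P. Yuditskii, *On generalized sum rules for Jacobi matrices*, arXiv:math/0311469.
15. F. Gamboa, J. Nagel, A. Rouault, *Sum rules via large deviations: extension to polynomial potentials and the multi-cut regime*, arXiv:2004.13566.
16. P. D. Lax, *Periodic solutions of the KdV equation*, Comm. Pure Appl. Math. 28 (1975).
17. G. Teschl, *Jacobi Operators and Completely Integrable Nonlinear Lattices*, Amer. Math. Soc., 2000.
18. J. D. Fay, *Theta Functions on Riemann Surfaces*, Lecture Notes in Math. 352, Springer, 1973.
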